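\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations and gradient flows with interaction]
{From large deviations to gradient flows for interacting particles:
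a concavity criterion and an anomalous term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the short-time behaviour of the large deviation rate functional
for the density of a diffusive lattice gas, in arbitrary dimension. For
independent Brownian particles the rate functional is known to be
asymptotically equivalent to the Jordan--Kinderlehrer--Otto functional.
We prove that the corresponding statement for lattice gases is true if and
only if the mobility is concave. In general, the leading term is given by
the transport metric of the concave envelope of the mobility. Under a
non-degeneracy condition on the mobility we identify the $\Gamma$-limit at
the next order and obtain a dichotomy. For initial data of finite Fisher
information and arbitrary final data, the error in the expansion either
vanishes as the time step $\tau$ tends to zero, or diverges at the exact
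rate $\tau^{-1/3}$. The second case is caused by branching microstructure.
It occurs for explicit models with product invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

Adams, Dirr, Peletier and Zimmer \cite{ADPZ11} found that both ingredients
of the Wasserstein gradient structure of the heat equation, the metric and
the entropy, can be read off from the probability that independent Brownian
particles make an unlikely move in a short time. In \cite{ADPZ13} they
proposed that large deviations give rise to gradient structures for a wide
range of systems, including interacting ones. This paper determines how much
of the short-time form of this principle survives the interaction. We start
with an informal account. Precise statements follow in
Section~\ref{sec:main}.

\subsection*{Large deviations for diffusive lattice gases}
Consider particles that hop reversibly on a discrete torus of side $N$, with
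at most one particle per site. Under diffusive scaling their density follows
an equation of the form
\begin{equation}\label{eq:hydro}
 \partial_t\rho=\dv\big(D(\rho)\nabla\rho\big).
\end{equation}
Deviations from \eqref{eq:hydro} are governed by a second coefficient, the
\emph{mobility} $\chi$. The probability of passing from a profile $\rho_0$
to a profile $\rho_1$ in time $\tau$ behaves like
$\exp(-N^dI_\tau(\rho_1|\rho_0))$, where
\begin{equation}\label{eq:I}
 I_\tau(\rho_1|\rho_0)=\inf\frac1{4\tau}\int_0^1\!\!\int_{\T^d}
 \frac{|j+\tau D(\rho)\nabla\rho|^2}{\chi(\rho)}\dd x\dd t .
\end{equation}
The infimum runs over solutions of $\partial_t\rho+\dv j=0$ that join the two
profiles. This is the basic functional of macroscopic fluctuation theory
\cite{BDGJL15}.

\subsection*{The gradient structure of the hydrodynamic equation}
The free energy is $\F(\rho)=\int f(\rho)$, where $f''=D/\chi$. Equation
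\eqref{eq:hydro} can be written as
$\partial_t\rho=\dv(\chi(\rho)\nabla f'(\rho))$. It is therefore formally the
gradient flow of $\F$ in the metric $W$ obtained by minimising the action
$\iint|j|^2/\chi(\rho)$. For $\chi(\rho)=\rho$ this is the Wasserstein
metric, and for concave $\chi$ it was constructed in \cite{DNS09,LM10}. The
principle of \cite{ADPZ11} predicts that
\begin{equation}\label{eq:ADPZ}
 I_\tau(\rho_1|\rho_0)=\frac{W^2(\rho_0,\rho_1)}{4\tau}
 +\frac12\F(\rho_1)-\frac12\F(\rho_0)+o(1)\qquad\text{as }\tau\to0 .
\end{equation}
The right-hand side is half the functional minimised in one step of the
Jordan--Kinderlehrer--Otto scheme \cite{JKO98}.

\subsection*{Relating $I_\tau$ and $W$}
For independent particles, \eqref{eq:ADPZ} was proved in the sense of
$\Gamma$-convergence in one dimension in \cite{ADPZ11,DLR13}, and in all
dimensions by Erbar, Maas and Renger \cite{EMR15}. Later work has added the
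next term \cite{CT21} and treated general non-degenerate costs \cite{NPPT26}.
Monsaingeon, Tamanini and Vorotnikov \cite{MTV23} developed the expansion in
metric spaces carrying a geodesically convex entropy. For lattice gases this
framework asks for a concave mobility and a further condition on $\F$
\cite{CLSS10}, as in the simple exclusion process.

There is no general reason for a mobility to be concave. Failure of concavity
is known to cause dynamical phase transitions in long-time current
fluctuations \cite{BDGJL05,BD05}, and it was noted in \cite{PRV14} that the
metric degenerates for $\chi(\rho)=\rho^2$. To our knowledge, the short-time
behaviour of $I_\tau$ has not been determined for a lattice gas with
non-concave mobility.

We prove that \emph{\eqref{eq:ADPZ} holds for all data if and only if $\chi$
is concave}. In general the leading term sees only the concave envelope of
$\chi$. For non-degenerate mobilities, and under the hypothesis on $\rho_0$
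made in \cite{EMR15}, we then show that every pair of profiles falls into one
of two cases. Either \eqref{eq:ADPZ} holds, or the error is of exact order
$\tau^{-1/3}$ and so dominates the free energy. The case is decided by the
geodesic between the two profiles.

The exponent has a heuristic explanation. Where $\chi$ lies below its
envelope, the gas conducts better after separating into two phases. Forming
and dissolving domains of width $\ell$ costs $\ell^2/\tau$, while their
interfaces cost $1/\ell$. The same balance governs branching in martensites
and superconductors \cite{KM94,CKO04}, where the macroscopic state is
uniform. Here it is a geodesic between rough profiles, and the pattern has to
be carried along by a velocity field that has only Sobolev regularity. For the
upper bound we build such a pattern as the maximum of a Poisson family of
tents moving with the flow. For the lower bound we combine a regularity
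estimate for geodesics with a logarithmic mixing estimate in the style of
\cite{CDL08,BOS11,Sei17}.

\subsection*{Structure of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:ingredients}
contains the estimates on mollified paths and on geodesics. The upper and
lower bounds are proved in Section~\ref{sec:proof}, and the mixing estimate in
the appendix.

\section{Statement of the main results}\label{sec:main}

We work on $\T^d=\R^d/\mathbb Z^d$ with $d\ge1$. Let $\M$ be the set of
measurable functions $\rho:\T^d\to[0,1]$ of a prescribed mass
$\int\rho\in(0,1)$. It is compact and metrisable in the weak topology, which
we use throughout.

\subsubsection*{The mobility and its envelope}
We assume that $D\in C([0,1])$ is positive, that $\chi\in C^2([0,1])$ is
positive on $(0,1)$, and that
\[
 \chi(0)=\chi(1)=0,\qquad \chi'(0)>0>\chi'(1).
\]
Let $m$ be the least concave majorant of $\chi$, and let $\cC=\{\chi=m\}$ be
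the contact set. The components of $[0,1]\setminus\cC$ are called
\emph{gaps}. On each gap $m$ is affine, and $m'=\chi'$ on $\cC\cap(0,1)$.
Hence $m'$ is Lipschitz. Both $\chi(u)$ and $m(u)$ are comparable to $u(1-u)$.
Our sharpest results use the following non-degeneracy condition.
\begin{itemize}
\item[(H)] The gaps have pairwise disjoint closures contained in $(0,1)$, and
$\chi''<0$ on $\cC$.
\end{itemize}
Every gap contains a point where $\chi''\ge0$, so under (H) there are finitely
many gaps.

\subsubsection*{The transport metric}
A \emph{path} from $\rho_0$ to $\rho_1$ is a pair $z=(\rho,j)$, where
$(\rho_t)_{t\in[0,1]}$ is a continuous curve in $\M$ with these endpoints,
$j\in L^2((0,1)\times\T^d;\R^d)$, and $\partial_t\rho+\dv j=0$. We write
$\iint$ for integration over $(0,1)\times\T^d$ and use the convention $0/0=0$.
Set
\[
 \A(z):=\iint\frac{|j|^2}{m(\rho)},\qquad W^2(\rho_0,\rho_1):=\inf\A(z).
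\]
Minimisers are called \emph{geodesics}. A path \emph{carries current in a gap}
if the set $\{j\ne0,\ \rho\notin\cC\}$ has positive measure.

\subsubsection*{The free energy and the rate functional}
The free energy $\F(\rho)=\int f(\rho)$, with $f''=D/\chi$, is bounded and
lower semicontinuous on $\M$. The Fisher information is
$\G(\rho):=\int|\nabla\rho|^2/m(\rho)$ for $\rho\in H^1$, and $+\infty$
otherwise. We define $I_\tau$ by \eqref{eq:I}, the infimum being taken over
paths with $\int_0^1\G(\rho_t)\dd t<\infty$. The error in \eqref{eq:ADPZ} is
\[
 R_\tau(\rho_1|\rho_0):=I_\tau(\rho_1|\rho_0)-\frac{W^2(\rho_0,\rho_1)}{4\tau}
 -\frac12\F(\rho_1)+\frac12\F(\rho_0).
\]

\begin{remark}
Pathwise large deviation principles leading to \eqref{eq:I} by contraction are
proved in \cite{KOV89,BFG13}, and with boundary reservoirs in \cite{FLM11}. We
follow \cite{EMR15} in studying the functional itself. None of our proofs uses
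the particle system.
\end{remark}

\begin{theorem}[Concavity criterion]\label{th:1}
For all $\rho_0,\rho_1\in\M$ we have $R_\tau(\rho_1|\rho_0)\ge0$, and
$4\tau I_\tau(\rho_1|\rho_0)\to W^2(\rho_0,\rho_1)$ as $\tau\to0$.
\begin{itemize}
\item[(i)] If $\chi$ is concave, then $R_\tau(\rho_1|\rho_0)\to0$ for all
$\rho_0,\rho_1\in\M$, and
\[
 I_\tau(\,\cdot\,|\rho_0)-\frac{W^2(\rho_0,\cdot\,)}{4\tau}
 \xrightarrow[\tau\to0]{\Gamma}\frac12\F(\,\cdot\,)-\frac12\F(\rho_0).
\]
\item[(ii)] If $\chi$ is not concave, then for every mass lying in a gap there
are smooth $\rho_0,\rho_1\in\M$ such that
\begin{equation}\label{eq:anomalous}
\begin{gathered}
 \liminf_{\tau\to0}\tau^{1/3}R_\tau(\rho_1|\rho_0)>0,\\
 R_\tau(\rho_1^\tau|\rho_0)\to+\infty\quad
 \text{whenever }\rho_1^\tau\to\rho_1\text{ in }\M .
\end{gathered}
\end{equation}
\end{itemize}
\end{theorem}

The first assertion determines the leading term. So in case (ii) no other
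choice of metric can restore \eqref{eq:ADPZ}.

\begin{theorem}[Dichotomy]\label{th:2}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] There are $C,\tau_0>0$ such that
$R_\tau(\rho_1|\rho_0)\le C\tau^{-1/3}$ for all $\rho_0,\rho_1\in\M$ and
$\tau\le\tau_0$.
\item[(ii)] Let $\G(\rho_0)<\infty$. For every $\rho_1\in\M$ there is a unique
geodesic from $\rho_0$ to $\rho_1$. If it carries current in a gap, then
\eqref{eq:anomalous} holds. Otherwise $R_\tau(\rho_1|\rho_0)\to0$.
\end{itemize}
In particular, for $\G(\rho_0)<\infty$ the functionals
$I_\tau(\,\cdot\,|\rho_0)-W^2(\rho_0,\cdot\,)/4\tau$ $\Gamma$-converge. The
limit at $\rho_1$ is $+\infty$ in the first case of {\rm(ii)}, and
$\frac12\F(\rho_1)-\frac12\F(\rho_0)$ in the second.
\end{theorem}

\begin{remark}\label{rem:criterion}
The proof gives an explicit sufficient condition for the first case. It occurs
whenever the truncations of $\rho_0$ and $\rho_1$ to the closure of some gap
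differ; see \eqref{eq:frozen}. Thus, if $\rho_0$ takes values in a gap on a set
of positive measure, $R_\tau$ is of order $\tau^{-1/3}$ for all $\rho_1$ in a
dense open subset of $\M$.
\end{remark}

\begin{remark}
Both behaviours occur for gradient exclusion processes that are reversible for
Bernoulli measures. For such processes $\chi(u)=u(1-u)D(u)$.

(a) Let the occupation variables at $x$ and $x+e$ be exchanged at rate
$1+a(\eta_{x-e}+\eta_{x+2e})$, where $a>-\frac12$, as in \cite{FLM11}. Then
$D(u)=1+2au$. By Theorem~\ref{th:1}, the expansion \eqref{eq:ADPZ} holds for
all data exactly when $-\frac14\le a\le\frac12$.

(b) Following the construction in \cite{GLT09}, let the rate be $1+an$ with
$a\ge0$. Here $n$ counts the windows of five consecutive collinear sites that
contain the bond and whose other three sites are all occupied or all empty.
Then $D(u)=1+4a(u^3+(1-u)^3)$, so $\chi=(1+4a)y-12ay^2$ with $y=u(1-u)$. For
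$a\le\frac12$ this is concave in $u$. For $a>\frac12$ condition (H) holds, with
the single gap $\{y>(1+4a)/24a\}$.
\end{remark}

\begin{remark}
We do not identify the coefficient of $\tau^{-1/3}$. Nor do we prove the
matching upper bound when a gap reaches $0$ or $1$, as it does in example (a).
\end{remark}

\section{Ingredients of the proof}\label{sec:ingredients}

The letters $C,c$ denote positive constants independent of $\tau$. Functions on
$\T^d$ are regarded as periodic functions on $\R^d$. We abbreviate
$W=W(\rho_0,\rho_1)$.

\subsection*{Convexity of the action}
The function $L(z):=|j|^2/m(\rho)$ of $z=(\rho,j)\in[0,1]\times\R^d$ is convex
and lower semicontinuous. When $L(z)<\infty$ we put $p:=j/m(\rho)$, and we use
matching decorations, as in $\hat z=(\hat\rho,\hat j)$ and $\hat p$. For
$\hat\rho\in(0,1)$,
\[
 B(z|\hat z):=L(z)-L(\hat z)-\nabla L(\hat z)\cdot(z-\hat z)
 =m(\rho)|p-\hat p|^2+|\hat p|^2\,b(\rho|\hat\rho),
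\]
where
\[
 b(u|\hat u):=m(\hat u)+m'(\hat u)(u-\hat u)-m(u)\ge c\,|m'(u)-m'(\hat u)|^2 .
\]
The last inequality holds because $m'$ is monotone and Lipschitz. We record two
consequences. First,
\begin{equation}\label{eq:B1}
 |j-\hat j-m'(\hat\rho)\hat p\,(\rho-\hat\rho)|^2
 =|m(\rho)(p-\hat p)-b(\rho|\hat\rho)\hat p|^2\le CB(z|\hat z).
\end{equation}
Second, let $\psi$ be a Lipschitz function of $m'$. On any range of $\rho$ where
$\psi(\rho)^2\le Cm(\rho)$, and for arbitrary $\hat z$,
\begin{equation}\label{eq:B2}
 |\psi(\rho)p-\psi(\hat\rho)\hat p|^2
 \le2\psi(\rho)^2|p-\hat p|^2+2|\hat p|^2|\psi(\rho)-\psi(\hat\rho)|^2
 \le CB(z|\hat z).
\end{equation}
This remains true with $p,\hat p$ replaced by $\min\{|p|,1\}$,
$\min\{|\hat p|,1\}$.

Let $z$ be a path of finite action, and let $\varrho$ be an even, strictly
positive probability density on $\R^d$. Then $0<\varrho*\rho<1$. At each time we
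define the defect in Jensen's inequality,
\begin{equation}\label{eq:J}
 \J[\varrho](x):=\varrho*L(z)(x)-L\big(\varrho*z(x)\big)
 =\min_{\hat z}\int\varrho(x-y)B(z(y)|\hat z)\dd y .
\end{equation}
The minimum is attained at $\hat z=\varrho*z(x)$.

\subsection*{Entropy, Fisher information, and heat flow}
Let $P_s=e^{s\Delta}$, with Gaussian kernel $\gamma_s$. Let $\cS$ be defined
like $\F$, with $1/m$ in place of $f''$. It is bounded and lower semicontinuous
as well. Finally, put
\begin{equation}\label{eq:Atau}
 \A_\tau(z):=\A(z)+\iint|j|^2\Big(\frac1\chi-\frac1m\Big)(\rho)
 +\tau^2\iint\frac{D(\rho)^2|\nabla\rho|^2}{\chi(\rho)} .
\end{equation}

\begin{lemma}\label{lem:basic}
The following assertions hold.
\begin{enumerate}
\item The function $s\mapsto\G(P_s\rho)$ is non-increasing. Moreover
$\int_0^s\G(P_u\rho)\dd u=\cS(\rho)-\cS(P_s\rho)$, which is bounded and tends to
$0$ as $s\to0$.
\item Along a path with $\A(z)+\int_0^1\G(\rho_t)\dd t<\infty$, the functions
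$\F(\rho_t)$ and $\cS(\rho_t)$ are absolutely continuous on $[0,1]$. Their
derivatives are $\int(D/\chi)(\rho)\,j\cdot\nabla\rho$ and
$\int j\cdot\nabla\rho/m(\rho)$. Consequently
\begin{equation}\label{eq:R}
 4\tau R_\tau(\rho_1|\rho_0)=\inf\A_\tau-W^2\ge0,
\end{equation}
where the infimum runs over paths from $\rho_0$ to $\rho_1$.
\item $W$ is a bounded, continuous metric on $\M$, and
$W(\rho,P_s\rho)\le s\,\G(\rho)^{1/2}$. Geodesics exist, and they satisfy
$\int L(z_t)=W^2$ for a.e.\ $t$.
\item If $s<1/16$ and $z$ is a path from $P_s\rho_0$ to $P_s\rho_1$, then the
infimum in \eqref{eq:R} satisfies
\[
 \inf\A_\tau\le(1+4\sqrt s)\,\A_\tau(z)+C\big(\sqrt s+\tau^2/\sqrt s\,\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Jensen's inequality to $L(\rho,\nabla\rho)$, and differentiate
$\cS(P_s\rho)$.

(2) For the path $P_sz$ the formulas are classical. Their integrands are bounded
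by $CP_s(L(z)+L(\rho,\nabla\rho))$. This bound converges in $L^1$ as $s\to0$,
and its limit vanishes where $\rho\in\{0,1\}$. Dominated convergence gives the
formulas for $z$. Expanding the square in \eqref{eq:I} gives \eqref{eq:R}.

(3) Existence, constant speed and the triangle inequality follow from the direct
method and reparametrisation, as in \cite{DNS09}. By (1), the path
$(P_{st}\rho,-s\nabla P_{st}\rho)$ has action at most $\min\{Cs,s^2\G(\rho)\}$.
For fixed $s>0$ the densities $P_s\rho$ stay uniformly away from $0$ and $1$, so
linear interpolation gives
$W(P_s\rho,P_s\rho')\le C_s\|P_s\rho-P_s\rho'\|_{H^{-1}}$. Boundedness and
continuity follow.

(4) Follow the heat flow from $\rho_0$ to $P_s\rho_0$ in time $\sqrt s$, then
$z$ in time $1-2\sqrt s$, and then the reversed heat flow to $\rho_1$. By (1),
the two outer pieces cost at most $C(s+\tau^2)/\sqrt s$.
\end{proof}

The next identity goes back to \cite{DS08}. It was applied to the Schr\"odinger
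problem in \cite{MTV23}.

\begin{lemma}\label{lem:heat}
Let $\bar z$ be a geodesic, and let $\eps:[0,1]\to[0,\infty)$ be continuous,
piecewise affine, and positive on $(0,1)$. Put $\rho^\eps=P_\eps\bar\rho$ and
$z^\eps=(\rho^\eps,P_\eps\bar j-\dot\eps\nabla\rho^\eps)$. Then $z^\eps$ is a
path, $\cS(\rho_t^\eps)$ is absolutely continuous on $[0,1]$, and
\[
 \A(z^\eps)+\int_0^1\dot\eps^2\,\G(\rho^\eps_t)\dd t+\iint\J[\gamma_\eps]
 =W^2-2\int_0^1\dot\eps\,\frac{\rm d}{{\rm d}t}\cS(\rho_t^\eps)\dd t .
\]
\end{lemma}

\begin{proof}
Write $P_\eps\bar j=j^\eps+\dot\eps\nabla\rho^\eps$ and expand the square in
$\int L(P_\eps\bar z)=W^2-\int\J[\gamma_\eps]$. This gives the differential form
of the identity on $(0,1)$. Near an endpoint where $\eps$ vanishes, $\dot\eps$
is a non-zero constant. Since $\cS$ is bounded, the action and the Fisher
information are integrable there. Now apply Lemma~\ref{lem:basic}(2).
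\end{proof}

\subsection*{Mollification at a varying scale}
We also need a kernel with heavier tails. Let $k(h)$ be the probability density
proportional to $(1+|h|^2)^{-d-2}$, and let $k_\ell=\ell^{-d}k(\cdot/\ell)$. Then
\begin{equation}\label{eq:k}
 |\nabla k_\ell|+|\partial_\ell k_\ell|\le Ck_\ell/\ell .
\end{equation}
Hence $k_\ell*g$ is \emph{comparable on scale $\ell$} for every $g\ge0$: its
values at points within distance $C\ell$ differ by at most a constant factor. By
\eqref{eq:J}, the same is true of $\J[k_\ell]$. The idea of comparing a
minimiser with its time-dependent translates, which underlies the next lemma, is
taken from \cite{Bre99,San18}.

\begin{lemma}\label{lem:moll}
Let $z$ be a path of finite action, and let $\ell\in H^1_0(0,1)$ be smooth and
positive on $(0,1)$. Put
\[
 z^\ell=k_\ell*z,\qquad i(x)=\dot\ell\int h\,\rho(x-\ell h)\,k(h)\dd h,\qquad
 \tilde z=(\rho^\ell,j^\ell+i).
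\]
Then $\tilde z$ is a path with the same endpoints as $z$, it satisfies
$|i|^2\le C\dot\ell^2m(\rho^\ell)$, and
\[
 \A(\tilde z)+\frac12\iint\J[k_\ell]\le\A(z)+C\int_0^1\dot\ell^2\dd t .
\]
\end{lemma}

\begin{proof}
The continuity equation follows by differentiation. Since $\int hk=0$, we may
replace $\rho(x-\ell h)$ by $\rho(x-\ell h)-\rho^\ell(x)$ in the definition of
$i$. The variance of $\rho(x-\ell h)$ under $k$ is at most
$\rho^\ell(1-\rho^\ell)$, which gives the bound on $i$. Therefore
\[
 \A(\tilde z)\le\A(z)-\iint\J[k_\ell]+2\iint p^\ell\cdot i+C\int_0^1\dot\ell^2 .
\]
To estimate the cross term, write $u=\xi(u)+\psi(u)$ with
\[
 \psi(u)=\frac{m'(0)-m'(u)}{m'(0)-m'(1)} .
\]
The function $\xi$ is Lipschitz and vanishes at $0$ and $1$, so $|\xi|\le Cm$.
Set $y=x-\ell h$. Using $\int hk=0$ twice, we find
\begin{align*}
 \int p^\ell\cdot i\dd x=\dot\ell\int\!\!\int h\cdot\Big[
 &\xi(\rho(y))\big(p^\ell(x)-p(y)\big)\\
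 &+p^\ell(x)\big(\psi(\rho(y))-\psi(\rho^\ell(x))\big)\Big]k(h)\dd h\dd x .
\end{align*}
The bracket is bounded by $CB(z(y)|z^\ell(x))^{1/2}$. Hence the right-hand side
is at most $C|\dot\ell|(\int\J[k_\ell])^{1/2}$, and Young's inequality finishes
the proof.
\end{proof}

\subsection*{Regularity and stability of geodesics}
We call a geodesic $\bar z$ \emph{stable} if there is a vector field $\bar v$,
belonging to $L^1(0,T;H^1)$ for each $T<1$, such that
\begin{equation}\label{eq:stable}
 \iint|j-\bar j-\bar v(\rho-\bar\rho)|^2\le C\big(\A(z)-W^2\big)
\end{equation}
for all paths $z$ with the same endpoints.

Under (H) we fix a small number $\eta>0$. We require that $[0,2\eta]$,
$[1-2\eta,1]$ and the intervals $[\alpha-2\eta,\alpha]$, $[\beta,\beta+2\eta]$,
for all gaps $(\alpha,\beta)$, are pairwise disjoint subsets of $\cC$, and that
$4\eta\le\beta-\alpha$. On these intervals $m''\le-c$. We can therefore choose a
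Lipschitz function $\kappa$ of $m'$ that vanishes near $0$ and $1$ and equals
$1$ on $[\eta,1-\eta]$. For a geodesic $\bar z$ we set
\begin{equation}\label{eq:qv}
 q:=\kappa(\bar\rho)\bar p,\qquad \bar v:=m'(\bar\rho)\kappa(\bar\rho)\bar p .
\end{equation}
Estimate \eqref{eq:B2} applies to both fields, and both are bounded by
$C|\bar j|$.

\begin{lemma}\label{lem:reg}
Assume {\rm(H)} and $\G(\rho_0)<\infty$. Every geodesic $\bar z$ starting at
$\rho_0$ is stable and satisfies
\begin{equation}\label{eq:reg}
 \iint\J[\gamma_{s(1-t)}]\le Cs\quad(s>0),\qquad
 \iint(1-t)\big(|\nabla q|^2+|\nabla\bar v|^2\big)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:heat} with $\eps=s(1-t)$. The right-hand side is at most
$W^2+Cs$. On the other hand,
$\A(z^\eps)\ge W^2(P_s\rho_0,\rho_1)\ge W^2-Cs$ by Lemma~\ref{lem:basic}(3).
This proves the first estimate. For $g\in\{q,\bar v\}$, \eqref{eq:B2} gives
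$P_\eps|g|^2-|P_\eps g|^2\le C\J[\gamma_\eps]$. We integrate, divide by $s$, and
apply Fatou's lemma in Fourier variables. This proves the second estimate.

For stability, let $\hat z=(z+\bar z)/2$ and $r=\rho-\bar\rho$. Where
$\hat\rho\in\{0,1\}$ we have $z=\bar z$, so this set can be ignored. Since
$\A(\hat z)\ge W^2$,
\[
 \iint\big(B(z|\hat z)+B(\bar z|\hat z)\big)=\A(z)+\A(\bar z)-2\A(\hat z)
 \le\A(z)-W^2 .
\]
Now $j-\bar j-\bar vr$ equals
\[
 2\big[j-\hat j-m'(\hat\rho)\hat p(\rho-\hat\rho)\big]
 +\big[(m'\kappa)(\hat\rho)\hat p-\bar v\big]r
 +(1-\kappa(\hat\rho))\,m'(\hat\rho)\hat p\,r .
\]
The first two terms are controlled by \eqref{eq:B1} and \eqref{eq:B2}. The third
vanishes unless $\hat\rho$ is within $\eta$ of $0$ or $1$, and then
$b(\rho|\hat\rho)\ge cr^2$.
\end{proof}

The following lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:mix}
Let $\bar z$ be a stable geodesic and $T<1$. For every path $z$ with the same
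endpoints, every $\sigma>0$ with $\sigma^2\ge\A(z)-W^2$, and every $K\ge1$,
\[
 \sup_{t\le T}\|k_{K\sigma}*(\rho_t-\bar\rho_t)\|_{L^1}\le\frac{C}{\log(1+K)},
\]
where $C$ depends only on $\bar z$ and $T$. In particular, $\bar z$ is the only
geodesic between its endpoints.
\end{lemma}

\section{Proof of the main results}\label{sec:proof}

\subsection{Upper bounds}
We prove three claims. In each of them $\inf\A_\tau$ is the infimum in
\eqref{eq:R}, and $\bar z$ is a geodesic from $\rho_0$ to $\rho_1$.

\begin{claim}\label{cl:lead}
We have $\inf\A_\tau\to W^2$ as $\tau\to0$.
\end{claim}

\begin{claim}\label{cl:zero}
We have $R_\tau(\rho_1|\rho_0)\to0$ if $\chi$ is concave. The same is true if
{\rm(H)} holds, $\G(\rho_0)<\infty$, and $\bar z$ carries no current in a gap.
\end{claim}

\begin{claim}\label{cl:branch}
Under {\rm(H)} we have $\inf\A_\tau\le W^2+C\tau^{2/3}$ for small $\tau$,
uniformly in $\rho_0,\rho_1\in\M$.
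\end{claim}

\begin{proof}[Proof of Claim \ref{cl:lead}]
We use the standard lamination argument. By Lemma~\ref{lem:basic}(4) it suffices,
for fixed $s,\delta>0$, to find a smooth path from $P_s\rho_0$ to $P_s\rho_1$ with
$0<\rho<1$ and $\iint|j|^2/\chi(\rho)\le W^2+3\delta$. Reparametrise $P_s\bar z$
so that it is constant near $t=0$ and $t=1$, and mollify in time. This gives a
smooth path $z$ with $0<\rho<1$ and $\A(z)\le W^2+\delta$.

Let $z_*$ be the value of $z$ at an interior space-time point. Choose
$\rho^\pm\in(0,1)$ and $\theta\in(0,1)$ with
$\theta\rho^++(1-\theta)\rho^-=\rho_*$, such that
$\bar\chi:=\theta\chi(\rho^+)+(1-\theta)\chi(\rho^-)$ is close to $m(\rho_*)$.
Put $j^\pm=\chi(\rho^\pm)j_*/\bar\chi$. Then $z_*=\theta z^++(1-\theta)z^-$, and
the corresponding average of $|j^\pm|^2/\chi(\rho^\pm)$ is $|j_*|^2/\bar\chi$.

Let $Y=z^+-z^-\in\R^{1+d}$, and let $\xi\perp Y$ be a unit vector. Let $h$ be
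smooth and periodic with $-\theta\le h'\le1-\theta$, where $h'$ takes one of the
two extreme values outside a small fraction of each period. Let $0\le\psi\le1$
be a cutoff in a cube $Q$ around the point, equal to $1$ on most of $Q$. The
space-time field
\[
 \dv_{t,x}\Big(n^{-1}\psi\,h\big(n\,\xi\cdot(t,x)\big)\,
 (Y\otimes\xi-\xi\otimes Y)\Big)=\psi h'Y+O(1/n)
\]
is divergence free, so we may add it to $z$. If $Q$ is small and $n$ is large,
the new density lies in $(0,1)$, and the integral of $|j|^2/\chi(\rho)$ over $Q$
becomes at most $\int_Q(L(z)+\delta)$. By Vitali's theorem, finitely many
disjoint cubes of this kind cover $(0,1)\times\T^d$ up to a set of arbitrarily
small measure. On that set $|j|^2/\chi(\rho)$ is bounded.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:zero}]
\emph{Step 1: regularisation by the heat flow.}
This step adapts the arguments of \cite{EMR15,MTV23}. We use the auxiliary
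entropy $\cS$, so that no geodesic convexity of $\F$ is needed. Fix
$\delta\in(0,\frac12)$ and take $\eps(t)=\tau\min\{t,1-t,\delta\}$ in
Lemma~\ref{lem:heat}. Then
\begin{equation}\label{eq:omega}
 \big(\A(z^\eps)-W^2\big)+\int_0^1\dot\eps^2\G(\rho^\eps_t)\dd t
 +\iint\J[\gamma_\eps]=2\tau\omega,
\end{equation}
where
\[
 \omega=\cS(\rho_0)-\cS(P_{\tau\delta}\bar\rho_\delta)
 +\cS(\rho_1)-\cS(P_{\tau\delta}\bar\rho_{1-\delta}).
\]
All three terms on the left of \eqref{eq:omega} are non-negative. By lower
semicontinuity of $\cS$, $\omega$ tends to $0$ when first $\tau\to0$ and then
$\delta\to0$. On $[\delta,1-\delta]$, Lemma~\ref{lem:basic}(1) gives
\[
 \tau\int_\delta^{1-\delta}\G(\rho_t^\eps)\dd t\le\frac1\delta\int_0^1
 \big(\cS(\bar\rho_t)-\cS(P_{\tau\delta}\bar\rho_t)\big)\dd t
 \xrightarrow[\tau\to0]{}0 .
\]
Elsewhere $\dot\eps^2=\tau^2$, and \eqref{eq:omega} controls the Fisher
information. In view of \eqref{eq:Atau}, it remains to show that $\Pi/\tau\to0$
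in the same iterated limit, where
\[
 \Pi:=\iint|P_\eps\bar j|^2\Big(\frac1\chi-\frac1m\Big)(\rho^\eps).
\]
For concave $\chi$ we have $\Pi=0$. From now on we assume the second set of
hypotheses.

\emph{Step 2: the gaps are frozen.}
Fix a gap $(\alpha,\beta)$, and let $\lambda$ be the affine function that agrees
with $m$ on it. By (H), $\lambda\ge c>0$ on $[0,1]$. Let $\Theta\in C^1([0,1])$
have derivative compactly supported in $(\alpha,\beta)$. We show that, for $t<1$
and $\varphi\in H^1$,
\begin{equation}\label{eq:renorm}
 \int\varphi\,\big[(\lambda\Theta)(\bar\rho_t)-(\lambda\Theta)(\rho_0)\big]
 =\lambda'\int_0^t\!\!\int\Theta(\bar\rho)\,\bar j\cdot\nabla\varphi .
\end{equation}
For $z^s=P_s\bar z$, a direct computation gives
\begin{gather*}
 \partial_t(\lambda\Theta)(\rho^s)+\lambda'\dv\big(\Theta(\rho^s)j^s\big)
 =-(\lambda\Theta')(\rho^s)\int\nabla\gamma_s(x-y)\cdot g_x(y)\dd y,\\
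 g_x(y):=\bar j(y)-\lambda(\bar\rho(y))\,p^s(x).
\end{gather*}
Consider a point $x$ with $\Theta'(\rho^s(x))\ne0$. There
$\int\gamma_s(x-y)g_x(y)\dd y=0$, and
$\int\gamma_s(x-y)|g_x(y)|^2\dd y\le C\J[\gamma_s](x)$ by \eqref{eq:B1}. Put
$\pi_s=P_s\mathbf 1_{\{\bar\rho\notin(\alpha,\beta)\}}$. Where
$\bar\rho(y)\in(\alpha,\beta)$ we have $\bar j(y)=0$, so
$g_x(y)=-\lambda(\bar\rho(y))p^s(x)$. Since $g_x$ has mean zero, it follows that
$|p^s|^2\le C\pi_s\J[\gamma_s]$ at $x$ if $\pi_s(x)\le\frac12$. Splitting the
integral accordingly and using H\"older's inequality, we bound the right-hand
side above by
\[
 C\,|\Theta'(\rho^s)|\,\pi_s^{1/4}\,\big(\J[\gamma_s]/s\big)^{1/2}.
\]
For $\pi_s>\frac12$ this bound is immediate from the Cauchy--Schwarz inequality.
The last factor is bounded in $L^2((0,t)\times\T^d)$ by \eqref{eq:reg}, since
$\int\J[\gamma_s]$ is non-decreasing in $s$. The product of the other factors is
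bounded and tends to $0$ almost everywhere. This proves \eqref{eq:renorm} for
smooth $\varphi$, and then for $\varphi\in H^1$ by density.

If $\Theta$ itself is supported in the gap, the right-hand side of
\eqref{eq:renorm} vanishes. Thus $\Omega:=\{\alpha<\bar\rho_t<\beta\}$ does not
depend on $t<1$, and on $\Omega$ we have $\bar\rho_t=\rho_0$ and $\bar j=0$.
Let
\[
 \mathsf Z(u):=\min\Big\{\frac{(u-\alpha)_+}{\beta-\alpha},1\Big\},\qquad
 Z:=\mathsf Z(\rho_0)\in H^1 .
\]
Then $\bar j\otimes\nabla Z=0$. Take $\Theta$ increasing from $0$ to $1$ and
$\varphi=1-Z$ in \eqref{eq:renorm}. This gives $\bar\rho_t\le\alpha$ on
$\{\rho_0\le\alpha\}$. Similarly, $\bar\rho_t\ge\beta$ on $\{\rho_0\ge\beta\}$.
These properties pass to the weak limit $t\to1$, so that
\begin{equation}\label{eq:frozen}
 \mathsf Z(\bar\rho_t)=Z\qquad\text{for all }t\in[0,1].
\end{equation}

\emph{Step 3: the estimate of $\Pi$.}
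Consider a point where $\rho^\eps\in(\alpha,\beta)$. There
$1/\chi-1/m\le C\dist(\rho^\eps,\cC)^2$. By \eqref{eq:frozen},
$\rho^\eps-\alpha\le P_\eps Z$ and $\beta-\rho^\eps\le P_\eps(1-Z)$. By
\eqref{eq:B2}, $|P_\eps\bar j|\le C|P_\eps q|+C\J[\gamma_\eps]^{1/2}$. Hence the
integrand of $\Pi$ is at most
\[
 C\J[\gamma_\eps]+C\big(|P_\eps(qZ)|\,P_\eps(1-Z)\big)^2
 +C\big(|P_\eps(q(1-Z))|\,P_\eps Z\big)^2 .
\]
Since $q=0$ on $\Omega$, we have $qZ(1-Z)=0$ and $\nabla(qZ)=Z\nabla q$. The
first of these identities gives
\[
 |P_\eps(qZ)|\,P_\eps(1-Z)\le\int\!\!\int\gamma_\eps(x-y)\gamma_\eps(x-y')
 |(qZ)(y)-(qZ)(y')|\dd y\dd y' .
\]
By the second, the squared $L^2$ norm of this expression is at most
$C\eps\|\nabla q_t\|_{L^2}^2$. The term with $q(1-Z)$ is treated in the same way.
Summing over the gaps, we obtain
\[
 \Pi\le C\tau\omega+C\tau\iint\min\{1-t,\delta\}\,|\nabla q|^2 .
\]
By \eqref{eq:reg} the last integral tends to $0$ with $\delta$.
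\end{proof}

\begin{proof}[Proof of Claim \ref{cl:branch}]
We mollify the geodesic at the scale
\[
 \ell(t)=\tau^{1/3}\big(t(1-t)\big)^{2/3},\qquad\text{so that}\qquad
 \int_0^1\Big(\dot\ell^2+\frac\tau\ell\Big)\dd t\le C\tau^{2/3}.
\]
Then we replace the values lying in a gap by a random two-phase pattern of the
same scale. Gluing by maxima of tents is familiar from differential inclusions
\cite{Cel93}, and coverings by Poisson families of all sizes from \cite{Man72}.

\emph{Step 1: the reference path.}
Let $z^\ell$, $i$ and $\tilde z$ be given by Lemma~\ref{lem:moll} applied to
$\bar z$. Write $\J=\J[k_\ell]$ and $\mathsf e=|\dot\ell|+\J^{1/2}$. Since
$\A(\tilde z)\ge W^2$, the lemma gives
\begin{equation}\label{eq:ref}
 \A(\tilde z)\le W^2+C\tau^{2/3},\qquad\iint\mathsf e^2\le C\tau^{2/3}.
\end{equation}
The function $\mathsf e$ is comparable on scale $\ell$, and
$|\nabla\rho^\ell|\le C/\ell$. Let $v=k_\ell*\bar v$, with $\bar v$ as in
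\eqref{eq:qv}. By Lemma~\ref{lem:basic}(3), the field $v$, its spatial
derivatives and $\partial_t\rho^\ell$ are bounded on compact time intervals in
$(0,1)$. Put $\mathrm D_t=\partial_t+v\cdot\nabla$. On the set
$\{\eta\le\rho^\ell\le1-\eta\}$ we have
\begin{equation}\label{eq:material}
 |v-m'(\rho^\ell)p^\ell|+\ell|\nabla v|+\ell|\mathrm D_t\rho^\ell|
 \le C\mathsf e .
\end{equation}
The first two terms are bounded by \eqref{eq:B2}, \eqref{eq:J} and \eqref{eq:k}.
For the third, we use $\int\nabla k_\ell=0$ to write
\begin{align*}
 \mathrm D_t\rho^\ell(x)={}&\dot\ell\,(\partial_\ell k_\ell)*\bar\rho
 +\big(v-m'(\rho^\ell)p^\ell\big)\cdot\nabla\rho^\ell\\
 &-\int\nabla k_\ell(x-y)\cdot\Big[\bar j(y)-j^\ell(x)
 -(m'(\rho^\ell)p^\ell)(x)\big(\bar\rho(y)-\rho^\ell(x)\big)\Big]\dd y,
\end{align*}
and we apply \eqref{eq:B1}.

\emph{Step 2: a moving random covering.}
Let $X_t$ be the flow of $v$ with $X_{1/2}=\mathrm{id}$. Take a Poisson process on
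$\T^d\times(0,\infty)$ with Lebesgue intensity. To each of its points $(y,u)$ we
attach a centre, a mark and a radius,
\[
 X=X_t(y),\qquad\mu=\frac{u\,\ell^d}{\det\nabla X_t(y)},\qquad
 r=c_0\,\ell\,(1+\mu)^{-1/(d+1)} .
\]
Writing $x=(x_1,x_\perp)$, these define the \emph{diamond}
\[
 O=\{x:|x_1-X_1|+|x_\perp-X_\perp|<r\}.
\]
The constant $c_0$ is chosen so small that $\rho^\ell$ oscillates by at most
$\eta$ on each diamond. At each time, the pairs $(X,\mu)$ form a Poisson process
of intensity $\ell^{-d}\dd X\dd\mu$. Moreover,
\begin{equation}\label{eq:rdot}
 |\dot r|\le C\big(|\dot\ell|+\ell\,|\nabla v(X)|\big).
\end{equation}

Call a diamond \emph{maximal} if it is contained in no other. Only finitely many
radii exceed any given positive number, so every diamond lies in a maximal one. A
diamond of radius $r$ and mark $\mu$ is contained in every diamond of radius at
least $2r$ whose centre belongs to it. The mean number of those is at least
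$c\mu^{1/(d+1)}-C$. Hence the probability that a given diamond of mark $\mu$ lies
in no diamond of the process is at most
\[
 \pi(\mu):=C\exp\big(-c\mu^{1/(d+1)}\big).
\]
Letting $\mu\to\infty$, we see that each point is almost surely covered. Let
$M_Q$ be the number of maximal diamonds within distance $\ell$ of a cube $Q$ of
side $\ell$. The Mecke formula \cite[Ch.~4]{LP17} gives
\begin{equation}\label{eq:M}
 \E M_Q^2\le C\int_0^\infty\pi\dd\mu
 +C\Big(\int_0^\infty\sqrt\pi\dd\mu\Big)^2\le C .
\end{equation}

\emph{Step 3: the pattern.}
Fix a gap $(\alpha,\beta)$. For $x\in O$, let $x_1^-<x_1^+$ be the ends of the
chord of $O$ through $x$ in the direction $e_1$. Define
\[
 w_O^\uparrow(x)=\int_{x_1^-}^{x_1}(\beta-\rho^\ell)_+(s,x_\perp)\dd s,\qquad
 w_O^\downarrow(x)=\int_{x_1}^{x_1^+}(\rho^\ell-\alpha)_+(s,x_\perp)\dd s .
\]
Let the \emph{tent} $w_O$ be $\min\{w_O^\uparrow,w_O^\downarrow\}$ on $O$ and $0$
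elsewhere, and put $w=\sup_Ow_O$. The tents are Lipschitz in $x$ with a uniform
constant. They are also uniformly Lipschitz in $t$ on compact subintervals of
$(0,1)$. Since $w_O$ increases with $O$, only maximal diamonds matter, and the
supremum is attained. We have $0\le w\le C\ell$. Almost everywhere, the
derivatives of $w$ are those of a tent attaining the supremum.

A tent can be non-zero only if $O$ is contained in
$\cN:=\{\alpha-\eta\le\rho^\ell\le\beta+\eta\}$. In the frame moving with the
centre of $O$, the ends of the chords move with speed $|\dot r|$. By
\eqref{eq:material}, $\rho^\ell$ changes in this frame at a rate at most
$C\mathsf e/\ell$, and $|v-\dot X|\le C\mathsf e$ on $O$. Together with
\eqref{eq:rdot} this gives
\begin{equation}\label{eq:Dw}
 |\mathrm D_tw|+w|\nabla v|\le C\mathsf e\qquad\text{a.e.}
\end{equation}
Define
\[
 \zeta:=\big(\partial_1w,\ v\,\partial_1w+e\big),\qquad
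 e:=w\,\partial_1v-(\mathrm D_tw+w\dv v)\,e_1 .
\]
The flux of $\zeta$ equals $\partial_1(wv)-(\partial_tw+\dv(wv))e_1$, so $\zeta$
solves the continuity equation. It vanishes outside $\cN$, and
$|e|\le C\mathsf e$ by \eqref{eq:Dw}.

Call $x$ an \emph{up} point if
\[
 \max\{w_O^\uparrow(x):w_O^\uparrow(x)<w_O^\downarrow(x)\}
 >\max\{w_O^\downarrow(x):w_O^\downarrow(x)<w_O^\uparrow(x)\},
\]
and a \emph{down} point otherwise. Here $O$ runs over the maximal diamonds
containing $x$, and $\max\emptyset=-\infty$. Ties
$w_O^\uparrow=w_{O'}^\downarrow$ occur only on a null set, because
\begin{equation}\label{eq:transversal}
 \partial_1\big(w_O^\uparrow-w_{O'}^\downarrow\big)\ge\beta-\alpha .
\end{equation}
Almost everywhere, $\rho^\ell+\partial_1w$ equals $\max\{\rho^\ell,\beta\}$ at up
points and $\min\{\rho^\ell,\alpha\}$ at down points.

The sets $\cN$ belonging to different gaps are disjoint. We may therefore add all
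the perturbations and estimate each of them separately. The result is a random
path $z=(\rho,j):=\tilde z+\zeta$ from $\rho_0$ to $\rho_1$ with
\begin{equation}\label{eq:contact}
 \rho\in\cC\qquad\text{a.e.}
\end{equation}

\emph{Step 4: the action of the pattern.}
Let $\mathcal B:=\int k_\ell(x-y)\,b(\bar\rho(y)|\rho^\ell(x))\dd y$, so that
$|p^\ell|^2\mathcal B\le\J$. We show that for a small constant $\vartheta>0$,
a.e.\ on $\cN$,
\begin{equation}\label{eq:edge}
 \E\,b(\rho|\rho^\ell)\le C\mathcal B,\qquad
 b\big(\rho^\ell-\vartheta\,\E\partial_1w\,\big|\,\rho^\ell\big)\le C\mathcal B .
\end{equation}
By symmetry we may assume that $\rho^\ell(x)\le(\alpha+\beta)/2$. Put
$n_\pm=k_\ell*(\bar\rho-\alpha)_\pm$. Then $\rho^\ell-\alpha=n_+-n_-$, and $n_+$
is comparable on scale $\ell$.

If $x$ is an up point, then $w_O^\uparrow(x)<w_O^\downarrow(x)$ for some maximal
$O$. On this diamond $\beta-\rho^\ell\ge(\beta-\alpha)/4$ and
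$(\rho^\ell-\alpha)_+\le Cn_+(x)$. Hence $x_1-x_1^-\le Crn_+(x)$. For a given
radius, this confines the centre to a set of volume $Cr^dn_+(x)$. The Mecke
formula gives
\[
 \mathbb P(x\text{ is up})\le Cn_+(x),\qquad\text{and hence}\qquad
 \E|\partial_1w|\le Cn_+ .
\]

If $\rho^\ell\ge\alpha$, then $b(\rho|\rho^\ell)=0$. If $\rho^\ell<\alpha$, put
$\varsigma=m'(\rho^\ell)-m'(\alpha)\ge0$. Then $b(\rho|\rho^\ell)$ vanishes at
down points and is at most $\varsigma$ at up points. Moreover
$b(u|\rho^\ell)\ge\varsigma(u-\alpha)_+$ for all $u$, so
$\mathcal B\ge\varsigma n_+$. This proves the first estimate in \eqref{eq:edge}.

For the second, suppose first that $n_-\le n_+/2$. Then
$\rho^\ell-\alpha\ge n_+/2$. For small $\vartheta$ both arguments of $b$ lie in
$[\alpha,\beta]$, so that $b=0$. Now suppose that $n_->n_+/2$. The left-hand side
is at most $Cn_+^2$. Since $m''\le-c$ on $[\alpha-2\eta,\alpha]$,
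\[
 b(u|\rho^\ell)\ge c\big(\min\{u,\alpha\}-\min\{\rho^\ell,\alpha\}\big)^2
 \qquad\text{for all }u\in[0,1].
\]
Jensen's inequality now gives $\mathcal B\ge c\min\{n_+,n_-\}^2\ge cn_+^2/4$.
This proves \eqref{eq:edge}.

On $\cN$ the density $\rho$ stays away from $0$ and $1$, and
\[
 j-m(\rho)p^\ell=i+e+\big(v-m'(\rho^\ell)p^\ell\big)\partial_1w
 +b(\rho|\rho^\ell)\,p^\ell .
\]
The same statements hold for the path $z^-:=\tilde z-\vartheta\,\E\zeta$, with
$e$ and $w$ replaced by $-\vartheta\,\E e$ and $-\vartheta\,\E w$. Thus
\eqref{eq:material} and \eqref{eq:edge} give
\[
 \E B(z|z^\ell)+B(z^-|z^\ell)\le C\mathsf e^2\qquad\text{on }\cN .
\]
Let $\mathcal L:=\iint\nabla L(z^\ell)\cdot\E\zeta$. Expanding $L$ around
$z^\ell$ and using \eqref{eq:ref}, we get
\[
 \E\A(z)\le W^2+\mathcal L+C\tau^{2/3},\qquad
 W^2\le\A(z^-)\le W^2-\vartheta\mathcal L+C\tau^{2/3}.
\]
The second inequality bounds $\mathcal L$ from above, and we conclude that
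\begin{equation}\label{eq:action}
 \E\A(z)\le W^2+C\tau^{2/3}.
\end{equation}

\emph{Step 5: the interfaces.}
Fix $t$. The type of a point, up or down, can change only across the boundary of
a maximal diamond, or across a set $\{w_O^\uparrow=w_{O'}^\downarrow\}$ with
$O,O'$ maximal. By \eqref{eq:transversal}, each set of the second kind lies in a
Lipschitz graph with uniform constant. Let $Q$ be a cube of side $\ell$ and
$|h|\le\ell$. The points $x\in Q$ for which $x$ and $x+h$ have different types
then fill a volume of at most $CM_Q^2|h|\ell^{d-1}$. By \eqref{eq:M},
\begin{equation}\label{eq:BV}
 \E\int_Q|\rho(x+h)-\rho(x)|\dd x\le C\,\frac{|h|}{\ell}\,|Q| .
\end{equation}
This is trivially true for $|h|>\ell$ as well.

We now smooth the interfaces with $P:=P_{\tau^2}$, whose kernel we denote by
$\gamma$, and estimate the three terms of $\A_\tau(Pz)$. First,
$\A(Pz)\le\A(z)$.

Second, $1/\chi-1/m\le C\dist(\cdot,\cC)$. So by \eqref{eq:contact} and Jensen's
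inequality,
\[
 \int|Pj|^2\Big(\frac1\chi-\frac1m\Big)(P\rho)
 \le C\int\!\!\int(\gamma*\gamma)(h)\,|j(y)|^2\,|\rho(y+h)-\rho(y)|\dd y\dd h .
\]
Here $|j|^2\le C(k_\ell*L(\bar z)+\dot\ell^2)$. The function $k_\ell*L(\bar z)$
is deterministic, is comparable on scale $\ell$, and has integral $W^2$. By
\eqref{eq:BV}, the expectation of the right-hand side is at most
$C(\tau/\ell+\dot\ell^2)$.

Third, the Cauchy--Schwarz inequality gives
\[
 \tau^2|\nabla P\rho(x)|^2\le C\int\gamma(h)\frac{|h|^2}{\tau^2}
 |\rho(x-h)-P\rho(x)|\dd h\ \int\gamma(h)|\rho(x-h)-P\rho(x)|\dd h .
\]
The last factor is at most $2\min\{P\rho,1-P\rho\}\le Cm(P\rho)$. So
\eqref{eq:BV} gives $\tau^2\,\E\,\G(P\rho_t)\le C\tau/\ell$.

Integrating in time and using \eqref{eq:action}, we obtain
$\E\A_\tau(Pz)\le W^2+C\tau^{2/3}$. We choose a realisation satisfying this bound
and apply Lemma~\ref{lem:basic}(4) with $s=\tau^2$. All constants depend on the
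endpoints only through $W$, which is bounded.
\end{proof}

\subsection{Lower bounds}
Condition (H) is not assumed in this subsection. The first claim says that an
almost optimal path cannot look like $\bar z$ on scales below the width of its
domains.

\begin{claim}\label{cl:rigid}
Let $\tau_n\to0$, let $z^n$ be a path from $\rho_0$ to $\rho_1^n$, where
$\rho_1^n\to\rho_1$, and put
\[
 \sigma_n^2:=\A_{\tau_n}(z^n)-W^2(\rho_0,\rho_1^n)+\tau_n .
\]
Assume that $\sigma_n\to0$ and that $z^n$ converges weakly in $L^2$ to a geodesic
$\bar z$ from $\rho_0$ to $\rho_1$. Assume also that there are $\delta_n\to0$
with
\begin{equation}\label{eq:delta}
 \delta_n\sigma_n^2/\tau_n\to0,\qquad
 k_{\delta_n}*\rho^n\to\bar\rho\ \text{ in }L^1((0,T)\times\T^d)\
 \text{ for all }T<1 .
\end{equation}
Then $\bar z$ carries no current in a gap.
\end{claim}

\begin{proof}
Suppose that it does. Then there are $u_0$ and $\nu\in(0,1)$ such that
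$[u_0-\nu,u_0+\nu]$ lies in a gap and
\[
 U:=\{\nu<t<1-\nu,\ |\bar\rho-u_0|\le\nu/2,\ \nu\le|\bar p|\le1/\nu\}
\]
has positive measure. Since $m'(0)>m'(1)$, the symmetry $\rho\mapsto1-\rho$ allows
us to assume that $m'(u_0)>m'(1)$. Choose a Lipschitz function $\psi$ of $m'$,
with values in $[0,1]$, that equals $1$ at $u_0$ and vanishes near $1$. Set
$g(z)=\psi(\rho)\min\{|p|,1\}$. By \eqref{eq:B2},
\begin{equation}\label{eq:g}
 |g(z)-g(\hat z)|^2\le CB(z|\hat z)\qquad\text{whenever }\rho\ge u_0-\nu .
\end{equation}
Let $\Theta$ be $0$ below $u_0-\nu$, $1$ above $u_0+\nu$, and affine in between.
Put $Z_n=\Theta(\rho^n)$ and $T_n=\{|\rho^n-u_0|<\nu\}$. On $T_n$ we have
$1/\chi-1/m\ge c$, so \eqref{eq:Atau} gives
\begin{equation}\label{eq:MM}
 \iint_{T_n}g(z^n)^2+\tau_n^2\iint|\nabla\rho^n|^2\le C\sigma_n^2 .
\end{equation}

\emph{Step 1: a bound in $BV$.}
Interfaces are cheap where the current vanishes, so we need a regular weight.
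Apply Lemma~\ref{lem:moll} to $z^n$ with $\ell=\sigma_nt(1-t)$. It gives
$\iint\J[k_\ell]\le C\sigma_n^2$. Let $g_n:=k_\ell*g(k_\ell*z^n)$. By
\eqref{eq:g} and \eqref{eq:k}, at points $x$ where $\rho^n(x)\ge u_0-\nu$,
\[
 |g_n-g(z^n)|^2+\ell^2|\nabla g_n|^2
 \le C\int k_\ell(x-y)\,B\big(z^n(x)\,\big|\,k_\ell*z^n(y)\big)\dd y .
\]
The integral of the right-hand side over $x$ is $C\int\J[k_\ell]$. Put
$h_n:=g_nZ_n$. Then $h_n-g(z^n)Z_n\to0$ in $L^2$, and by \eqref{eq:MM},
\begin{equation}\label{eq:hBV}
 \int_\nu^{1-\nu}\!\!\int|\nabla h_n|
 \le C+C\Big(\iint_{T_n}g_n^2\Big)^{1/2}\Big(\iint|\nabla\rho^n|^2\Big)^{1/2}
 \le C\,\frac{\sigma_n^2}{\tau_n}.
\end{equation}

\emph{Step 2: convergence on $U$.}
By continuity of $W$ we have $\A(z^n)\to\A(\bar z)$. The action is lower
semicontinuous on $U$ and on its complement, so it converges on each of them.
Since $\nabla L(\bar z)$ is bounded on $U$, it follows that
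$\iint_UB(z^n|\bar z)\to0$. On $U$ we have $g(\bar z)\ge\nu$. Hence \eqref{eq:g}
and \eqref{eq:MM} give
\[
 |U\cap T_n|\to0,\qquad h_n-g(\bar z)Z_n\to0\ \text{ in }L^1(U).
\]
Translations are continuous in $L^1$ on the fixed functions $\mathbf 1_U$ and
$g(\bar z)\mathbf 1_U$. Together with \eqref{eq:hBV} and \eqref{eq:delta}, this
shows that
\[
 o_n(t,x):=\int k(y)\,|Z_n(t,x-\delta_ny)-Z_n(t,x)|\dd y\to0\qquad
 \text{in }L^1(U).
\]

\emph{Step 3: conclusion.}
Outside $T_n$ we have $Z_n\in\{0,1\}$. Note that $u_0+\nu-\rho^n\le C(1-Z_n)$ and
$\rho^n-u_0+\nu\le CZ_n$. Therefore $k_{\delta_n}*\rho^n\ge u_0+\nu-Co_n$ where
$Z_n=1$, and $k_{\delta_n}*\rho^n\le u_0-\nu+Co_n$ where $Z_n=0$. Thus
\[
 \nu/2\le|k_{\delta_n}*\rho^n-\bar\rho|+Co_n\qquad\text{on }U\setminus T_n .
\]
Integrating and letting $n\to\infty$ gives $|U|=0$, a contradiction.
\end{proof}

\begin{claim}\label{cl:lower}
If a geodesic $\bar z$ from $\rho_0$ to $\rho_1$ is stable and carries current in
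a gap, then \eqref{eq:anomalous} holds.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:mix}, $\bar z$ is the only geodesic. Consider any $z^n$ as in
Claim~\ref{cl:rigid} with $\sigma_n\to0$. The fluxes are bounded in $L^2$, so the
curves $\rho^n$ are equicontinuous in $H^{-1}$. Every limit point is a path with
action at most $W^2$. Hence $z^n\to\bar z$ weakly, and $\rho^n_t\to\bar\rho_t$ in
$\M$ for every $t$. It remains to produce $\delta_n$ satisfying \eqref{eq:delta}
if one of the two assertions fails.

Suppose that $R_{\tau_n}(\rho_1^n|\rho_0)$ is bounded. By \eqref{eq:R} we can
choose $z^n$ with $\sigma_n^2\le C\tau_n$. For fixed $\delta$ we have
$k_\delta*\rho^n\to k_\delta*\bar\rho$ in $L^1$. So \eqref{eq:delta} holds for
any sequence $\delta_n$ that tends to $0$ slowly enough.

Suppose that $\tau_n^{1/3}R_{\tau_n}(\rho_1|\rho_0)\to0$. Then we can choose
$z^n$, ending at $\rho_1$, with $\sigma_n^3/\tau_n\to0$. Put
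$K_n=(\tau_n/\sigma_n^3)^{1/2}\to\infty$ and $\delta_n=K_n\sigma_n$. Then
$\delta_n\le\tau_n^{1/4}$ and $\delta_n\sigma_n^2/\tau_n=1/K_n\to0$. The second
condition in \eqref{eq:delta} follows from Lemma~\ref{lem:mix}.

In both cases Claim~\ref{cl:rigid} gives a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:1}]
The first assertions follow from \eqref{eq:R} and Claim~\ref{cl:lead}. In (i),
Claim~\ref{cl:zero} shows that constant sequences are recovery sequences. The
$\Gamma$-liminf inequality follows from $R_\tau\ge0$ and the lower semicontinuity
of $\F$.

For (ii), let $\rho_0$ be a constant lying in a gap. Let $\lambda\ge m$ be the
affine function that agrees with $m$ on this gap. Take a smooth non-constant
function $\phi_0$ that is small in $C^2$, and solve
\[
 \partial_t\phi+\tfrac12\lambda'|\nabla\phi|^2=0,\qquad
 \partial_t\bar\rho+\dv\big(\lambda(\bar\rho)\nabla\phi\big)=0
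\]
by characteristics, with initial data $\phi_0$ and $\rho_0$. The solution is
smooth on $[0,1]$, and $\bar\rho$ stays in the gap. Put
$\bar j=\lambda(\bar\rho)\nabla\phi$ and $\rho_1=\bar\rho_1$. For a path $z$ with
the same endpoints, testing the continuity equation with $\phi$ gives
\[
 \A(z)-\A(\bar z)=\iint\Big(\frac{|j-m(\rho)\nabla\phi|^2}{m(\rho)}
 +(\lambda-m)(\rho)\,|\nabla\phi|^2\Big).
\]
So $\bar z$ is a geodesic. It is stable with $\bar v=\lambda'\nabla\phi$, because
$j-\bar j-\bar v(\rho-\bar\rho)=j-\lambda(\rho)\nabla\phi$. It carries current in
the gap, and Claim~\ref{cl:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Part (i) is Claim~\ref{cl:branch} combined with \eqref{eq:R}. In (ii), every
geodesic is stable by Lemma~\ref{lem:reg}, so there is only one by
Lemma~\ref{lem:mix}. The two cases are Claims~\ref{cl:lower} and~\ref{cl:zero}.
The $\Gamma$-limit is $+\infty$ in the first case by \eqref{eq:anomalous}, since
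$\F$ is bounded. In the second case it is identified as in
Theorem~\ref{th:1}(i).
\end{proof}

\appendix

\section{The logarithmic mixing estimate}\label{sec:app}

We prove Lemma~\ref{lem:mix}. The argument is the one of \cite{BOS11,Sei17},
based on \cite{CDL08}, with an error term in the flux.

\begin{proof}[Proof of Lemma \ref{lem:mix}]
By \eqref{eq:stable}, the difference $r=\rho-\bar\rho$ satisfies
\[
 \partial_tr+\dv(\bar vr+e)=0,\qquad r_0=0,\qquad|r|\le1,\qquad
 \iint|e|\le C\sigma .
\]
Let $|x-y|$ denote the distance on $\T^d$. Then
$\mathsf d(x,y)=\log(1+|x-y|/\sigma)$ is a metric. Define
\[
 \mathcal D(t):=\max\Big\{\int\varphi\,r_t\ :\
 |\varphi(x)-\varphi(y)|\le\mathsf d(x,y)\Big\}.
\]
Every admissible $\varphi$ is $1/\sigma$-Lipschitz, so $\mathcal D$ is absolutely
continuous. Let $t$ be a point of differentiability of $\mathcal D$ that is also
a Lebesgue point of the flux as a curve in $L^1$, and let $\varphi$ be optimal at
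time $t$. Since $\mathcal D(t')\ge\int\varphi r_{t'}$, with equality at $t'=t$,
\[
 \mathcal D'(t)=\int\nabla\varphi\cdot(\bar vr+e).
\]

By Kantorovich duality there is a coupling $\Gamma$ of $r_+\dd x$ and $r_-\dd x$
such that $\varphi(x)-\varphi(y)=\mathsf d(x,y)$ for $\Gamma$-a.e.\ $(x,y)$. Both
marginals are bounded by Lebesgue measure, so $\varphi$ is differentiable at $x$
and $y$ for $\Gamma$-a.e.\ pair. Varying $x$ and $y$ jointly, and then $x$ alone,
gives
\[
 \nabla\varphi(x)=\nabla\varphi(y),\qquad
 |\nabla\varphi(x)|\le\frac1{\sigma+|x-y|}.
\]
Let $\mathsf M$ be the Hardy--Littlewood maximal operator. Outside a null set we
have
$|\bar v(x)-\bar v(y)|\le C|x-y|(\mathsf M|\nabla\bar v|(x)+\mathsf M|\nabla\bar v|(y))$.
Hence
\[
 \int\nabla\varphi\cdot\bar v\,r
 =\int\nabla\varphi(x)\cdot\big(\bar v(x)-\bar v(y)\big)\dd\Gamma
 \le C\|\nabla\bar v_t\|_{L^2}.
\]
It follows that, for $t\le T$,
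\[
 \mathcal D(t)\le C\int_0^T\|\nabla\bar v_s\|_{L^2}\dd s
 +\frac1\sigma\iint|e|\le C .
\]

If $|\varphi_0|\le1$, then $\varphi=k_{K\sigma}*\varphi_0$ satisfies
\[
 |\varphi(x)-\varphi(y)|\le C\min\Big\{1,\frac{|x-y|}{K\sigma}\Big\}
 \le\frac{C\,\mathsf d(x,y)}{\log(1+K)} .
\]
Taking the supremum over $\varphi_0$ proves the estimate. If $z$ is a geodesic,
we may take $\sigma=K^{-2}$ and let $K\to\infty$. This gives $\rho=\bar\rho$, and
then $j=\bar j$ by \eqref{eq:stable}.
\end{proof}

\end{document}
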